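# On the Optimal Randomness Size of Secure Distributed Linearly Separable Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A user wants to recover the sum of $K$ messages from any $N_{\rm r}$ out of $N$ servers, and must learn nothing else even if all servers answer. Each dataset is stored at the smallest possible number of servers, $M=N-N_{\rm r}+1$. Wan, Sun, Ji and Caire asked for the minimum size $\eta^\star$ of the common randomness at the optimal communication cost. Their bounds meet for special parameters, but can differ by about $M/2$.

We prove that, for all parameters,
$$N/M+\sigma-O(1)\le\eta^\star\le N/M+2\sigma+O(1),$$
where the integer $\sigma$ is read off from the greedy Egyptian fraction expansion of $N/M$. In particular, the largest excess of $\eta^\star$ over $N/M$ has the order of the inverse Ackermann function of $M$. We also solve, up to an additive constant, the min-max problem over data assignments that the same authors left open.

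## I. Introduction

Gradient coding [2] replicates datasets so that a sum can be computed in spite of stragglers. Wan, Sun, Ji and Caire [1] added the requirement that the user learn only the sum. They showed that this needs no extra communication if the servers share some randomness, and studied the minimum size $\eta^\star$ of that randomness. The following results are known from [1].

- *Converse.* Every assignment needs $\eta\ge\tau-1$, where $\tau$ is the length of its longest chain (see Section II). Minimizing $\tau$ over all assignments was left open. The explicit lower bounds on $\eta^\star$ obtained from it are at most $\lceil N/M\rceil$.
- *Achievability.* The cyclic assignment needs $\eta=N-M$. A recursive combination of five schemes does better, but still uses $\eta=(M+1)/2$ when $N=2M-1$ and $M\ge3$ is odd.
- *Optimality.* The two bounds coincide when $M/\gcd(N,M)\le4$.

Zhou, Huang, Wan and Qiu [3] extended these results to higher replication; at minimum replication their bounds reduce to those of [1]. More recent works treat groupwise keys [4] and hierarchical networks [5]. To our knowledge, the bounds of [1] remain the best available for the original problem.

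A small example shows that there is room for improvement. Let $K=N=41$ and $N_{\rm r}=9$. The cyclic assignment needs $\eta=8$, and the combined scheme of [1] needs $\eta=5$. Split the servers and the datasets into groups of sizes $12$, $14$ and $15$, and let each server store all datasets of the other two groups. Each group by itself has a scheme with $N_{\rm r}=9$ and $\eta=2$. We will see that any number of such schemes can reuse the same randomness at the price of one more symbol. Hence $\eta=3$ suffices.

### Contributions

- We prove the converse $\eta^\star\ge N/M+\sigma-17$ for all schemes, linear or not. It shows that $\eta^\star$ is not bounded by any function of $\lceil N/M\rceil$.
- For all parameters we construct a linear scheme with the optimal communication cost and $\eta\le N/M+2\sigma+O(1)$.
- We show that the minimum of $\tau$ over all assignments is $N/M+\sigma+O(1)$.
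- We show that the worst-case excess $\eta^\star-N/M$ is $\Theta(\alpha(M))$, where $\alpha$ is the inverse Ackermann function.

We do not determine the coefficient of $\sigma$ in $\eta^\star$ beyond the range $[1,2]$. The additive constant of the general scheme is large, so the schemes of [1] remain relevant for small systems.

### Paper Organization

Section II states the problem and Section III the results. Section IV builds the scheme, and Section V concludes. The converse and two auxiliary proofs are in the Appendices.

### Notation Convention

We write $[a:b]=\{a,\dots,b\}$ and $[n]=[1:n]$. For sets of integers, $E<F$ means $\max E<\min F$. Logarithms are to base $2$. Implied constants are absolute unless stated otherwise. A Möbius map is a map $x\mapsto(px+q)/(p'x+q')$ with integer coefficients and nonzero determinant.

## II. System Model

We use the model of [1] with one requested sum and minimum computation cost. There are $N$ servers and $K$ datasets, where $N$ divides $K$. Dataset $k$ determines a message $W_k$. The messages are independent and uniform over $\mathbb F^L$, where the finite field $\mathbb F$ is large enough in terms of $N$. Put
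$$M=N-N_{\rm r}+1,\qquad D=N-M.$$
Our $M$ is denoted by $\mathsf M'$ in [1].

*Data assignment phase.* Each dataset is assigned to exactly $M$ servers, which form its *support*. Each server holds exactly $KM/N$ datasets. All servers receive a random variable $Q$ independent of the messages. The randomness size is $\eta=H(Q)/L$.

*Computing phase.* Each server sends a function of $Q$ and of the messages it holds.

*Decoding phase.* Any $N_{\rm r}=D+1$ answers must determine $\sum_kW_k$. Given this sum, the $N$ answers together must be independent of the messages.

The communication cost is the largest total length of $N_{\rm r}$ answers, divided by $L$. Its optimal value is $N_{\rm r}$ [1, Theorem 1]. We denote by $\eta^\star$ the minimum randomness size at this cost.

A *chain* is a sequence of datasets in which no support is contained in the union of the earlier supports. The *chain length* $\tau$ of an assignment is the length of its longest chain. Equivalently, $\tau$ is the largest order of a submatrix of the incidence matrix that can be permuted to triangular form with ones on the diagonal. It is therefore unchanged when servers and datasets exchange roles. By [1, Theorem 3], every secure scheme satisfies
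$$\eta\ge\tau-1.\tag{1}$$
Let $\tau^\star$ be the minimum of $\tau$ over all assignments. Finding $\tau^\star$ is the min-max problem of [1, Corollary 1].

## III. Main Results

We first define $\sigma$. The greedy (Fibonacci–Sylvester) algorithm writes the fractional part of a rational number $\theta$ as a finite sum $1/n_1+1/n_2+\cdots$, always subtracting the largest possible unit fraction. Let $E(\theta)=\{n_1,n_2,\dots\}$. The tail that begins with $1/n_i$ is less than $1/(n_i-1)$. Hence $n_{i+1}>n_i(n_i-1)$ and $n_1\cdots n_i\le n_i^2$. For $\theta\in[0,1)$, let $\theta_{[y]}$ be the sum of the terms with $n_i\le y$. Its denominator is at most $y^2$.

The Schreier families [6] are families of finite subsets of $\{2,3,\dots\}$. The family $\mathcal S_0$ consists of the sets with at most one element. The family $\mathcal S_{r+1}$ consists of the empty set and all unions of members $E_1<\dots<E_k$ of $\mathcal S_r$ with $k\le\min E_1$. Let $\operatorname{rk}E$ be the least $r$ with $E\in\mathcal S_r$, and put
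$$\sigma(\theta)=\operatorname{rk}E(\theta),\qquad \sigma=\sigma(N/M).$$

**Theorem 1.** For all $(K,N,N_{\rm r})$, every assignment has $\tau\ge N/M+\sigma-16$. Hence every secure scheme, whatever its communication cost, has
$$\eta\ge N/M+\sigma-17.$$

The proof is in Appendix B.

**Theorem 2.** There is an absolute constant $C$ such that, for all $(K,N,N_{\rm r})$, some linear secure scheme with communication cost $N_{\rm r}$ has
$$\eta\le N/M+2\sigma+C\qquad\text{and}\qquad\tau\le N/M+\sigma+C.$$

The proof is in Section IV. The two theorems give the following characterization.

**Corollary 1.** For all $(K,N,N_{\rm r})$,
$$\sigma-17\le\eta^\star-N/M\le2\sigma+C\qquad\text{and}\qquad\tau^\star=N/M+\sigma+O(1).$$

To see how large $\sigma$ can be, let $A_0(x)=x+1$, and let $A_{r+1}(x)$ be the result of applying $A_r$ to $x$ a total of $x$ times. The inverse Ackermann function is $\alpha(x)=\min\{r:A_r(2)>x\}$. Clearly $\alpha(x)\le1+\log x$. We use four standard facts. The first three are in [7, Section 1.A and Lemma 1.2], and the fourth follows by induction on $r$.

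- **(S1)** $\mathcal S_r$ is closed under taking subsets and under *spreading*, which means increasing the elements while keeping their order.
- **(S2)** If $E_1<\dots<E_k$ lie in $\mathcal S_t$ and their minima form a member of $\mathcal S_r$, then their union lies in $\mathcal S_{r+t}$.
- **(S3)** A union of $k$ members of $\mathcal S_r$ lies in $\mathcal S_{r+1}$ if all its elements are at least $k$.
- **(S4)** $[x:y]\in\mathcal S_r$ if and only if $y<A_r(x)$.

Throughout, $f=A_4$. The value $f(x)$ exceeds a tower of $2000$ twos with $x$ on top, which covers every explicit comparison with $f$ below. The next lemma is proved in Appendix A.

**Lemma 1.**

(a) If $y\in E(\theta)$ and $0\le\theta-a/b<1/y$ for integers $a$ and $b\ge1$, then $y\le b^{2^b}$.

(b) Let $z_0\ge2$. Suppose that $E$ meets $(z,f(y)]$ for all $y\in E'$ and all integers $z\ge z_0$ with $f(z)\le y$. Then $\operatorname{rk}(E'\cap[z_0,\infty))\le\operatorname{rk}E+7$.

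(c) Let $\mu$ be an increasing Möbius map with coefficients of absolute value at most $H\ge2$. If $\theta$ and $\mu(\theta)$ lie in $[0,1)$, then $\operatorname{rk}(E(\mu(\theta))\cap[H,\infty))\le\sigma(\theta)+7$.

**Corollary 2.** For all parameters, $\eta^\star\le N/M+2\alpha(M)+O(1)$. If $N\equiv-1\pmod M$, then $\eta^\star\ge N/M+\alpha(M)-24$.

*Proof.* By Lemma 1(a), $E(a/b)\subseteq[2:b]\cup[b:f(b)]$. So (S3) and (S4) give
$$\sigma(a/b)\le\alpha(b)+O(1),\tag{2}$$
and the first claim follows.

Let $s_1=2$ and $s_{i+1}=s_i^2-s_i+1$. Since $\sum_{j\le i}1/s_j=1-1/(s_{i+1}-1)$, the set $E(1-1/M)$ contains every $s_i$ with $s_i^2\le M$. It therefore meets $(z,z^2]$ whenever $z\ge2$ and $z^4\le M$. Lemma 1(b) with $E'=[2:M]$ gives $\alpha(M)\le\sigma(1-1/M)+7$. ∎

For $N=2M-1$ with odd $M\ge3$, the bounds of [1] are $2\le\eta^\star\le(M+1)/2$. Corollary 2 gives $\eta^\star=\Theta(\alpha(M))$.

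**Remark 1 (High-level ideas).** The scheme places many smaller schemes side by side, with only two extra symbols of randomness per level of recursion. The number of schemes that fit on one level grows with the precision to which $N/M$ has already been approximated. This is the recursion that defines $\mathcal S_r$.

For the converse, each term $1/y$ of the expansion forces two supports to differ by an amount roughly determined by $y$. Differences at many scales in turn force a long chain.

## IV. Achievable Scheme for Theorem 2

### A. From configurations to secure schemes

A *configuration of degree $d$* consists of a vector space $V$ over $\mathbb F$, a nonzero linear form $\phi$ on $V$, a subspace $G_n$ for each server $n$, and a vector $p_k$ with $\phi(p_k)=1$ for each dataset $k$. Two conditions must hold.

- **(C1)** Each $p_k$ lies in exactly $d$ of the $G_n$.
- **(C2)** Each subspace $X\not\subseteq\ker\phi$ lies in at most $d+1-\dim X$ of the $G_n$.

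The *cost* is $\dim V-1$, which is at most $d$ by (C2). Server $n$ *lacks* dataset $k$ if $p_k\in G_n$, and holds it otherwise. Its *deficit* is the number of datasets it lacks. We write $\mathcal N(x)=\{n:x\in G_n\}$. The vectors of a chain are linearly independent, so the chain length is at most the cost plus one.

An *$(n,d)$-configuration* has $n$ servers, $n$ datasets, degree $d$, and all deficits equal to $d$. Let $g(n,d)$ be its minimum cost. Taking $V=\mathbb F$ gives $g(n,0)=g(n,n)=0$. Moreover
$$g(n,d)\le d.\tag{3}$$
For (3), take $n$ hyperplanes of $\mathbb F^{d+1}$ that are in general position together with $\ker\phi$. Let each $p_k$ span the intersection of $d$ cyclically consecutive ones.

**Lemma 2.** An $(N,D)$-configuration with $D<N$ gives a secure scheme with the same chain length, communication cost $N_{\rm r}$, and $\eta$ equal to the cost of the configuration.

*Proof. Assignment phase.* Merge the datasets into $N$ groups of equal size, adding their messages, so that $K=N$. Use the assignment of the configuration.

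*Computing phase.* Each $G_n$ is a proper subspace because $D<N$. We enlarge these subspaces to hyperplanes one at a time. For a set $T$ of other servers, let $X_T$ be the intersection of their current subspaces. Over a large field, there is a hyperplane containing $G_n$ that contains no $X_T$ with $X_T\not\subseteq G_n$.

This replacement preserves (C2). Suppose that $X\not\subseteq\ker\phi$ lies in $X_T$ and in the new hyperplane, but not in $G_n$. Then $\dim X\le\dim X_T-1$, so $|T|+1\le D+1-\dim X$.

Let $h_n$ be a linear form defining the final hyperplane of server $n$. For each of the $L$ symbol positions, draw $Q$ independently and uniformly from $\ker\phi$. Server $n$ sends $h_n(w)$, where $w=Q+\sum_kW_kp_k$. This involves only messages that it holds.

*Decoding phase.* By (C2), any $D+1$ of the hyperplanes intersect inside $\ker\phi$. So $\phi$ is a combination of their forms, and the user obtains $\phi(w)=\sum_kW_k$. Given the messages, $w$ is uniform on a coset that depends only on this sum. Hence the scheme is secure. This masking step is that of [1, Theorem 2]. ∎

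### B. Operations on configurations

Operations 1 and 3 below correspond to Schemes 1 and 2 of [1]. Scheme 5 of [1] uses the assignment of operation 4 with two parts, one of them trivial.

**Lemma 3.**

1. *Repetition.* Replacing each server by $c$ copies multiplies the degree by $c$. Datasets may also be repeated. Cost and chain length do not change.
2. *Stacking.* Two configurations on the same datasets and disjoint servers give one whose degree and cost are the sums of theirs. In particular, *padding* with $c$ servers that have $G_n=V$ adds $c$ to the degree, and changes neither cost nor chain length.
3. *Cone.* An $(n,d)$-configuration with $d<n$ gives a $(2n-d,n)$-configuration. Cost and chain length increase by one.
4. *Union.* Take any number of configurations of degree $d$ and cost at most $c<d$, with disjoint servers and disjoint datasets. They give one of degree $d$ and cost $c+1$, in which each server also holds all datasets of the other parts. Its chain length exceeds the largest chain length of a part by at most two. There is no increase if every part is an $(n_i,d)$-configuration with $n_i>d$.
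5. *Join.* Take configurations of degree $d$ with disjoint datasets, extended to a common server set by $G_n=0$. Let $\lambda$ be the sum of the dimensions of their spaces. Suppose that
$$|\mathcal N(x)\cap\mathcal N(y)|\le d-\lambda\tag{4}$$
whenever $x$ and $y$ belong to different parts, $\phi(x)\ne0$ and $y\ne0$. Then they give a configuration of degree $d$ and cost $\lambda-1$ in which the deficits add. Its chain length is at most the sum of those of the parts plus the number of parts.
6. *Visibility.* In an $(n,d)$-configuration with $d>0$, every nonzero vector lies outside at least $n/d-1$ of the $G_n$.

*Proof.* 1) We have $c(d+1-\dim X)\le cd+1-\dim X$.

2) Take $V=\{(x_1,x_2):\phi_1(x_1)=\phi_2(x_2)\}$ and the preimages of the given subspaces. If $X\not\subseteq\ker\phi$ has projections $X_1,X_2$, then $\dim X\le\dim X_1+\dim X_2-1$. Add the two instances of (C2).

3) Adjoin a new basis vector $p$ with $\phi(p)=1$, and place $n-d$ new datasets at $p$. Replace each $G_i$ by $G_i+\mathbb Fp$, and give $n-d$ new servers the old space $V$. The incidence matrix gains one diagonal block of ones. Condition (C2) is clear for $X\subseteq V$.

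Otherwise let $X_1$ be the projection of $X$ to $V$, so that $\dim X\le\dim X_1+1$. It suffices to show that $X_1$ lies in at most $n-\dim X_1$ of the $G_i$. If $X_1\not\subseteq\ker\phi$, this follows from (C2). If $X_1\subseteq\ker\phi$, apply (C2) to $X_1+\mathbb Fp_1$: at least $\dim X_1$ of the $d$ subspaces through $p_1$ do not contain $X_1$.

4) Let $\dim V=c+2$ and fix a hyperplane $V_0$ of $\ker\phi$. Embed the parts, preserving $\phi$, in distinct hyperplanes of $V$ that contain $V_0$ and differ from $\ker\phi$. A subspace $X\not\subseteq\ker\phi$ lies in at most one of these hyperplanes, and $\dim X\le d+1$. So (C2) holds.

Two datasets from different parts cover all servers. Deleting the first and last terms of a chain therefore leaves a chain within one part. If that part is an $(n_i,d)$-configuration with $n_i>d$, the first term can be kept and the last can be replaced by a dataset of that part.

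5) Take the direct sums of the spaces and of the subspaces, and the sum of the forms. Let $X\not\subseteq\ker\phi$. If $X$ lies in one summand, use (C2) for that part. Otherwise one projection of $X$ contains a vector $x$ with $\phi(x)\ne0$, another contains a vector $y\ne0$, and (4) applies. A chain splits into chains of the extended parts, and each extension adds at most one to the chain length.

6) If $\phi(y)\ne0$, then $y$ lies outside at least $n-d$ subspaces. Otherwise (C2), applied to the span of $y$ and $p_k$, shows that some subspace through $p_k$ omits $y$. Each subspace contains only $d$ of the $n$ vectors $p_k$. ∎

The count in item 6 is multiplied by $c$ when the servers are repeated $c$ times. It remains valid when the space is embedded in a larger one, as in a union.

### C. Sparse pairs

Call $(n,d)$ *sparse* if $d=0$ or $n\ge20d\log(2d)$.

**Lemma 4.** If $(n,d)$ is sparse, then $g(n,d)\le5$.

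*Proof.* Suppose that $0<j_1,\dots,j_k<d$, that $\sum_ij_i\equiv-n\pmod d$, and that $2kd\le n$. Then $n=\sum_i(2d-j_i)+cd$ with an integer $c\ge0$. A union of $k$ cones and $c$ trivial $(d,d)$-configurations gives
$$g(n,d)\le2+\max_ig(d,j_i).\tag{5}$$
If the costs are too large for the union to be allowed, then (5) follows from (3). The example of Section I is $n=41$, $d=8$, $(j_i)=(4,2,1)$.

Let $d\ge2$ and $\ell=\lceil\log(2d)\rceil$. By (3) and repetition, $g(2^i,2^{i'})\le1$ for $i'<i$. Binary expansion and (5) then give $g(d,2^i)\le3$ whenever $2\ell\cdot2^i\le d$ or $i=0$. The largest such power exceeds $d/(4\ell)$. So the residue of $-n$ modulo $d$ is a sum of at most $5\ell$ such powers. Since $n\ge10\ell d$, we may apply (5) once more. ∎

### D. Realizing a prescribed ratio

**Lemma 5.** There is an absolute integer $t_0\ge100$ with the following property. Every rational $0<\beta\le10/t_0$ with denominator $b$ equals $d/n$ for some $(n,d)$-configuration with $n\le b^{300}$, cost at most $2\sigma(\beta)+7$, and chain length at most $\sigma(\beta)+7$.

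*Proof.* We first group the terms of the expansion. Put $\beta_0=0$. While $\beta_{i-1}<\beta$, let $x_i$ be the first denominator not yet used. Set $\beta_i=\beta$ if $x_i\ge b$, and $\beta_i=\beta_{[x_i^5]}$ otherwise. The process ends with $\beta_m=\beta$, and
$$\frac1{x_i}\le\beta_i-\beta_{i-1}\le\frac2{x_i},\qquad \operatorname{den}\beta_i\le x_i^{10},\qquad x_{i+1}>x_i^5,\qquad x_m\le b^{11}.$$
All $x_i$ are at least $t_0/10$. Let $y_i=\lceil x_i^{1/5}\rceil$. The set $\{y_2,\dots,y_m\}$ is a spreading of $\{x_1,\dots,x_{m-1}\}\subseteq E(\beta)$. Hence $\operatorname{rk}\{y_1,\dots,y_m\}\le\sigma(\beta)+1$.

The lemma follows by applying the next claim to $\gamma_i=\beta_i$.

*Claim.* Let $\{y_u,\dots,y_v\}\in\mathcal S_r$. Let $0=\gamma_{u-1}<\gamma_u<\dots<\gamma_v$ be rationals such that, for $i\in[u:v]$,
$$1/x_i\le\gamma_i-\gamma_{i-1}\le x_u^{1/2}/x_i,\qquad \operatorname{den}\gamma_i\le x_u^{10}x_i^{10}.\tag{6}$$
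Then $\gamma_v=d/n$ for an $(n,d)$-configuration with $n\le\prod_{i=u}^vx_i^{20}$, cost at most $2r+5$, and chain length at most $r+6$.

We use induction on $r$. Note that $1/x_u\le\gamma_i\le2x_u^{-1/2}\le1/3$ for $i\ge u$. Split $[u+1:v]$ into $k\le y_u$ intervals $[u_{h-1}+1:u_h]$, on each of which the $y_i$ form a member of $\mathcal S_{r-1}$. If $r=0$, then $k=0$.

Write $\gamma_u=p/q$ in lowest terms. Then $q\le x_u^{20}$ and $q/p-2k\ge x_u^{1/2}-2y_u$. So $(q-2kp,p)$ is sparse if $t_0$ is large enough. Lemma 4 now settles the case $k=0$.

On the $h$-th interval, put $u'=u_{h-1}+1$ and $\gamma_i'=1/\gamma_{u'-1}-1/\gamma_i$. The increments are multiplied by $1/(\gamma_{i-1}\gamma_i)\in[1,x_u^2]$, and $\operatorname{den}\gamma'_i\le x_{u'-1}^{30}x_i^{10}$. Since $x_{u'}>x_{u'-1}^5\ge x_u^5$, the new sequence satisfies (6) with $u'$ in place of $u$. By induction, $\delta_h:=\gamma'_{u_h}$ is realized by an $(n_h,d_h)$-configuration.

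Let $d=p\prod_hn_h$. Repeat the $h$-th configuration to obtain the pair $(d,\delta_hd)$, and take its cone. Repeat the sparse configuration to degree $d$. These parts have costs at most $d_h+1<d$ and $p<d$ respectively, so their union exists. Its size is
$$n=(1/\gamma_u-2k)d+\sum_h(2-\delta_h)d=d/\gamma_v\le q\prod_hn_h.$$
Its cost is at most $2r+5$ and its chain length is at most $r+6$. ∎

### E. Realizing a prescribed size

Lemma 5 fixes the ratio but not the number of servers. Rounding to a given size leaves small residual problems, which have to be solved together.

Take pairs $(n_i,d_i)$ and disjoint server sets $R_i$ with $|R_i|=n_i$. A *joint solution* consists of configurations $\mathcal C_i$ on $\bigcup_jR_j$ such that $\mathcal C_i$ has $n_i$ datasets and degree $d_i$, and every server of $R_i$ has total deficit $d_i$.

**Lemma 6.** Fix a positive integer $\kappa$. Let the integer $b$ be large enough in terms of $\kappa$, and let $D$ be large enough in terms of $\kappa$, with $b\le\log^\kappa D$. Let $T\ge t_0$ be a rational with numerator at most $b^\kappa$. Take at most four *external pairs* $(w_i,e_i)$ with $D/\kappa\le w_i\le\kappa D$ and $6\le e_i\le\kappa$. Let $N$ be an integer, put $\epsilon=TD-N$ and $\Omega=\sum_iw_ie_i/D$, and assume
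$$\epsilon+\Omega\ge b^{-2},\qquad\epsilon\le\kappa D/\log^2D.\tag{7}$$
Define
$$c=\lceil T\rceil+1,\quad k=\lfloor T/4\rfloor,\quad s=b^{\kappa+3},\quad\beta_\delta=\frac{c-T-\delta}k,\quad\hat\sigma=\max_{\delta\in\{0,1/s\}}\sigma(\beta_\delta).$$
Then $(N,D)$ and the external pairs have a joint solution. The configuration for $(N,D)$ has cost at most $2\hat\sigma+O(1)$ and chain length at most $\hat\sigma+O(1)$. The others have cost at most $6$.

*Proof. Step 1: parameters.* Apply Lemma 5 to both numbers $\beta_\delta$. Let $P\ge4k$ be a power of $b$, with exponent depending only on $\kappa$, that bounds both resulting sizes. We distinguish two cases.

- If $\epsilon\ge P^2$, take $\delta=0$ and $e\in[P:2P]$.
- If $\epsilon<P^2$, take $\delta=1/s$ and $e\in[P^3:2P^3]$.

Write $\beta=\beta_\delta$. Choose $e$ so that $D-e$ is a multiple of the size given by Lemma 5. Repetition yields a $(D-e,d)$-configuration $\mathcal M$ with $d=\beta(D-e)$. Define the integer
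$$j=cD-N-k(d+e)=\delta D+\epsilon-k(1-\beta)e.$$
Then
$$N=k(2D-d-e)+(2D-j)+(c-2k-2)D.\tag{8}$$
Introduce $k$ *internal pairs* $(w_i,e_i)=(D-d,e)$, $i\in[k]$, and number the external pairs after them. Note that $k$, $s$, $P$ and $e$ are bounded by fixed powers of $\log D$.

*Step 2: the residual pairs.* We construct a joint solution $(\mathcal C_i)_{i\ge0}$ for the pair $(D,j)$, on a server set $R_0$, together with all pairs $(w_i,e_i)$, on sets $R_i$.

If $\delta=0$, then $0<j\le\epsilon$. All these pairs are sparse, and we solve them separately by Lemma 4.

Let $\delta=1/s$. Then $D/(2s)\le j<D/s$. After forming $s$ blocks of $j$ servers in $R_0$, we are left with
$$J=D-sj=s\big(k(1-\beta)e-\epsilon\big)$$
servers. We distribute them among the other pairs. Give pair $i$ the capacity $\lfloor sw_ie_i/D\rfloor-1$. Since $D-d\ge(1-\beta)D$, the capacities sum to at least
$$J+s(\epsilon+\Omega)-2(k+4)\ge J,$$
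by (7). Let $J_i$ equal the capacity for each external pair, and split the rest of $J$ as evenly as possible among the internal pairs. No capacity is exceeded.

An external $J_i$ lies between $s/\kappa$ and $\kappa^2s$. An internal $J_i$ is at least $se/2$. Since $b$ is large and $\log e=O_\kappa(\log b)$, every $(J_i,e_i)$ is sparse.

Write $j=q_ie_i+\rho_i$ with $0\le\rho_i<e_i$. As $q_i\le D/(se_i)$, the capacity bound gives
$$w_i':=w_i-q_iJ_i\ge D/(se_i).$$
So $(w_i',e_i)$ is also sparse. Choose disjoint sets $B_i\subseteq R_0$ of sizes $J_i$, and sets $R_i'\subseteq R_i$ of sizes $w_i'$.

For $i\ge1$, let $\mathcal C_i$ be the union of two parts:

- a $(w_i',e_i)$-configuration on $R_i'$;
- a $(J_i,e_i)$-configuration on $B_i$, with its datasets repeated $q_i$ times.

Let $\mathcal C_0$ be the union of the following parts:

- an $(s,1)$-configuration with servers and datasets repeated $j$ times, on $R_0\setminus\bigcup_iB_i$;
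- for each $i\ge1$, a $(J_i,e_i)$-configuration with its servers repeated $q_i$ times, placed on $R_i\setminus R_i'$ and stacked with a $(J_i,\rho_i)$-configuration on $B_i$.

Then $\mathcal C_i$ has $w_i$ datasets, degree $e_i$ and cost at most $6$. The configuration $\mathcal C_0$ has $sj+J=D$ datasets, degree $j$ and cost at most $11$. The total deficit is $e_i$ on $R_i$, it is $q_ie_i+\rho_i=j$ on $B_i$, and it is $j$ on the rest of $R_0$. This is the required joint solution. When $\delta=0$, we set $B_i=\emptyset$ and $R_i'=R_i$.

*Step 3: assembly.* Take new server sets $U_0$ of size $D-j$ and $U_1,\dots,U_k$ of size $D-e$. Form four configurations of degree $D$.

- $\mathcal A$ is the union over $i\in[k]$ of a copy of $\mathcal M$ on $U_i$, padded with $R_i$.
- $\mathcal B$ is the union over $i\in[k]$ of $\mathcal C_i$, padded with $U_i$.
- $\mathcal C$ is $\mathcal C_0$ padded with $U_0$.
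- $\mathcal P$ has a one-dimensional space and $D-j$ datasets, lacked exactly by $R_0$.

Together with the external $\mathcal C_i$, they give total deficit $D$ on every $U_i$ and $R_i$ with $0\le i\le k$, and deficit $e_i$ on each external $R_i$. By (2), the sum $\lambda$ of the four dimensions is at most $2\hat\sigma+O(1)\le\log D$.

Visibility shows that a nonzero vector $y$ lies outside the subspaces of at least $\log D$ servers in the following sets:

- in each $U_i$, $i\in[k]$, if $y$ belongs to $\mathcal A$, because the repetition factor of $\mathcal M$ is at least $(D-e)/P$;
- in each $R_i'$, $i\in[k]$, if $y$ belongs to $\mathcal B$, because $|R_i'|/e\ge D/(se^2)$;
- in $R_0$, if $y$ belongs to $\mathcal C$, because either $D/j\ge(\log^2D)/\kappa$ or the first part of $\mathcal C_0$ is repeated $j$ times.

We now check (4). We may assume that $\mathcal N(x)$ is nonempty. As $|\mathcal N(x)|\le D$, it suffices to find $\lambda$ servers in $\mathcal N(x)\setminus\mathcal N(y)$.

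- Let $x$ belong to $\mathcal C$. Then $U_0\subseteq\mathcal N(x)\setminus\mathcal N(y)$.
- Let $x$ belong to $\mathcal P$, so that $\mathcal N(x)=R_0$. For $y$ in $\mathcal C$, use visibility. Otherwise $\mathcal N(y)$ misses $R_0\setminus\bigcup_iB_i$.
- Let $x$ belong to $\mathcal B$, so that $\mathcal N(x)$ contains some $U_i$ with $i\in[k]$. For $y$ in $\mathcal A$, use visibility. Otherwise $\mathcal N(y)$ misses $U_i$.
- Let $x$ belong to $\mathcal A$, so that $R_i\subseteq\mathcal N(x)\subseteq R_i\cup U_i$ for some $i\in[k]$. For $y$ in $\mathcal B$, use visibility. Otherwise the intersection lies in $R_i$, which has $D-d\le D-\lambda$ elements.

So the join of the four configurations exists. Take its union with $c-2k-2$ trivial $(D,D)$-configurations. By (8), the result has $N$ datasets and $N$ non-external servers. Each of the boundedly many operations applied to $\mathcal M$ adds $O(1)$ to the cost and to the chain length. ∎

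### F. Proof of Theorem 2

Lemma 6 requires $N/D$ to be large. The next lemma, proved in Appendix C, removes this restriction.

**Lemma 7.** Let $v_i=(x_i,y_i)\in\mathbb Z^2$, $i\in[4]$, satisfy $y_i\ge100$ and $0.33\le y_i/x_i\le0.51$. Suppose that $\det(v_i,v_j)=n_{ij}d_{ij}$ for $i<j$, with positive integers such that
$$\textstyle\sum_{j>i}n_{ij}\le y_i/10,\qquad d_{ij}\le y_j/10.\tag{9}$$
Let $\chi=6+\sum_ix_i$, and let $(n,d)=\sum_ia_iv_i$ with integers $a_i\ge\chi$. Suppose that the six pairs $(n_{ij}a_i,d_{ij}a_j)$ have a joint solution whose costs sum to $\gamma\le a_1-\chi$ and whose chain lengths sum to $\ell$. Then there is an $(n,d)$-configuration with cost at most $\gamma+\chi$ and chain length at most $\ell+\chi$.

We now prove Theorem 2. By Lemma 2, it suffices to construct a suitable $(N,D)$-configuration. By repetition we may assume $\gcd(N,M)=1$. A cone replaces $N$ by $N+M$, keeps $M$ and $\sigma$, and adds one to cost and chain length. So we may also assume $M\le N<2M$. By (3) and Lemma 4, we may assume that $N$ is large and that $(N,D)$ is not sparse.

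Put $\theta=D/M$, so that $\sigma=\sigma(\theta)$ and $1/\theta=O(\log N)$. Let $\theta'=\theta_{[\log^4N]}$. Then $0<\theta'<\theta$, because $\theta$ has denominator $M>\log^8N$.

Let $n_*$ be the largest denominator in the expansion of $\theta'$, and put $b=b_0n_*^2$. The constant $\kappa$ of Lemma 6 will be absolute. We choose the constant $b_0$ after $\kappa$, and the lower bound on $N$ last. The number $\epsilon_0=D/\theta'-M=D(\theta-\theta')/(\theta\theta')$ satisfies
$$1/b\le\epsilon_0=O(D/\log^2N).\tag{10}$$

*Case 1: $N/D\ge t_0$.* Apply Lemma 6 with $T=1+1/\theta'$ and no external pairs. Here $\epsilon=\epsilon_0$, so (7) holds.

*Case 2: $N/D<t_0$.* Choose an integer $c_1\ge0$ with $N_1=N-c_1D\in(2D,3D]$. By a union with trivial parts, it suffices to treat $u=(N_1,D)$.

Let $\xi=10^{-6}$ and $r=\lceil D/(\xi N_1)\rceil$. Fix, depending only on $r$, vectors $w,w'$ with positive integer coordinates and $\det(w,w')=1$. We require that their slopes lie in $((r+1)\xi,(r+2)\xi)$ and that their first coordinates sum to at least $10^6$. Consecutive Farey fractions of high order provide such vectors. Put
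$$v_3=2w+w',\quad v_4=w+w',\quad l=\lfloor x_4/100\rfloor,\quad m=t_0l^2,\quad h=\lfloor mD/N_1\rfloor,$$
$$v_1=l\,(m,h-1),\qquad v_2=l\,(m,h+2).$$
Only finitely many quadruples arise, so their coordinates are $O(1)$. The four slopes increase and differ by at most $4\xi$.

Take $(n_{12},d_{12})=(3m,l^2)$ and $n_{34}=d_{34}=1$. For $i\le2<j$, take $d_{ij}=l$. Then $n_{ij}\le4\xi x_ix_j/l\le10^{-3}x_i$, and (9) follows.

Since $v_3,v_4$ form a basis of $\mathbb Z^2$, there are bounded integers $a_3>a_4\ge\chi$ with $u-a_3v_3-a_4v_4\in\det(v_1,v_2)\mathbb Z^2$. This vector equals $a_1v_1+a_2v_2$ with integers $a_1,a_2=\Theta(N)$ and $a_1/a_2\ge1/2-o(1)$.

Solve the bounded pair $(a_3,a_4)$ by (3). We apply Lemma 6 to $(N',D')=(n_{12}a_1,d_{12}a_2)$, with the four remaining pairs as external pairs. They have size $\Theta(D')$ and bounded degree.

To define $T$, choose a real $a_1^\circ$ such that $u^\circ=a_1^\circ v_1+a_2v_2=(N^\circ,D^\circ)$ satisfies $N^\circ/D^\circ=1+1/\theta'-c_1$. Then $a_1^\circ=(1+o(1))a_1$. Put $T=n_{12}a_1^\circ/D'\ge t_0$, so that $\epsilon=n_{12}(a_1^\circ-a_1)$. Bilinearity gives
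$$D^\circ\epsilon_0=\det(u^\circ,u)=D'(\epsilon+\Omega)+O(|\epsilon|).$$
Since $\Omega=O(1)$ and $D^\circ,D'=\Theta(N)$, this shows first that $|\epsilon|=O(1+\epsilon_0)$. By (10) it then shows that $\epsilon+\Omega=\Theta(\epsilon_0)$. So (7) holds, and Lemmas 6 and 7 give an $(N_1,D)$-configuration.

*Bounding $\hat\sigma$.* In both cases $T=\mu(\theta')$ for a decreasing Möbius map $\mu$ with bounded coefficients. In particular $T$ has numerator $O(b)$, as Lemma 6 requires. The configuration obtained has cost at most $2\hat\sigma+O(1)$ and chain length at most $\hat\sigma+O(1)$.

Let $\tilde\theta=\mu^{-1}(T+\delta)$. The derivative of $\mu^{-1}$ is bounded near $T$, so $\theta'-1/n_*\le\tilde\theta\le\theta'$. Hence the expansion of $\tilde\theta$ begins with all terms of $\theta'$ except the last. Since $\tilde\theta$ has denominator $b^{O(1)}$, Lemma 1(a) places its other denominators in $[n_*:f(b)]$. This interval has bounded rank. Therefore $\sigma(\tilde\theta)\le\sigma+O(1)$.

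Finally, $\beta_\delta=(c-\mu(\tilde\theta))/k$ is the image of $\tilde\theta$ under an increasing Möbius map with coefficients $O(k)$. All elements of $E(\beta_\delta)$ are at least $k/2$, so those of size $O(k)$ form a set of bounded rank. Lemma 1(c) now gives $\hat\sigma\le\sigma+O(1)$. ∎

## V. Conclusions

For every choice of parameters, the excess of the optimal randomness size over $N/M$ lies between $\sigma$ and $2\sigma$, up to an additive constant. The excess is unbounded, but it grows no faster than the inverse Ackermann function. The min-max bound of [1] equals $N/M+\sigma+O(1)$. Closing the remaining factor of two therefore requires either a better code or a converse that goes beyond chains. The exact value of $\eta^\star$ and the case of higher replication [3] also remain open.

## Appendix A: Proof of Lemma 1

(a) Let $E(a/b)=\{n_1,\dots,n_k\}$. The numerators of the greedy remainders decrease, so $k<b$. The remainder after $i$ steps is a multiple of $1/b_i$, where $b_i=bn_1\cdots n_i$. Hence $n_{i+1}\le b_i$ and $b_k\le B:=b^{2^b}$.

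Before step $i$, the remainder is below $1/(n_i-1)$ by at least $1/B$. Suppose $y>B$. Then $\theta-a/b<1/B$, so $\theta$ has the same integer part and the same first $k$ terms as $a/b$. These have denominators at most $B$, and all later denominators exceed $y$. This contradicts $y\in E(\theta)$.

(b) Let $y_1$ be the least element of $E'\cap[z_0,\infty)$, and let $y_{i+1}$ be the least element of $E'$ that is at least $f(f(y_i))$. For $i\ge2$, the hypothesis gives an element $x_i\in E\cap(f(y_{i-1}),f(y_i)]$. The $x_i$ increase, and $x_i\le y_{i+1}$.

By (S1), $\operatorname{rk}\{y_3,y_4,\dots\}\le\operatorname{rk}E$. By (S3), adding $y_1$ and $y_2$ increases the rank by at most two. Each interval $[y_i,f(f(y_i)))$ lies in $\mathcal S_5$, so (S2) finishes the proof.

(c) We verify the hypothesis of (b) with $z_0=H$. Let $y\in E(\mu(\theta))$, $z\ge H$ and $f(z)\le y$. Suppose that $E(\theta)$ misses $(z,f(y)]$. Then $0\le\theta-\theta_{[z]}\le1/f(y)$.

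The determinant of $\mu$ equals $(p'\theta+q')(p-p'\mu(\theta))$, so $|p'\theta+q'|\ge1/(2H)$. On $[\theta_{[z]},\theta]$ we therefore have $|p'x+q'|\ge1/(4H)$ and $0<\mu'\le32H^4$. Hence $0\le\mu(\theta)-\mu(\theta_{[z]})<1/y$. The denominator of $\mu(\theta_{[z]})$ is at most $2z^3$. By (a), $y<f(z)$, a contradiction. ∎

## Appendix B: Proof of Theorem 1

Repeating every server $K/N$ times changes neither $\tau$ nor $N/M$. We may therefore assume $K=N$, so that all row and column sums of the incidence matrix equal $M$.

Put $\Delta=\tau-N/M$. A chain of length $\ell$ that covers $u$ servers can be extended by at least $(N-u)/M$ terms. Hence
$$\ell-u/M\le\Delta.\tag{11}$$
We must show that $\sigma\le\Delta+16$.

Deleting an $M\times M$ block of ones, with its servers and datasets, changes neither $\Delta$ nor $\sigma$. Delete all such blocks. If nothing remains, then $\sigma=0$. So assume that the matrix is nonempty and has no such block.

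### A. The chain length is bounded in terms of $\Delta$

**Lemma 8.** Let $P_1,\dots,P_q$ be disjoint sets of more than $M/2$ datasets each. Suppose that the supports in each $P_j$ are not all equal, and that their intersection $I_j$ has more than $M/2$ servers. Then $q\le24\Delta(\Delta+1)$.

*Proof.* The sets $I_j$ are disjoint, since each server holds only $M$ datasets. Let $a_j=M-|I_j|$, so that $0<a_j<M/2$. Let $B_j$ be the union of the supports in $P_j$, with $I_j$ removed.

A maximal chain within $P_j$, of length $\ell$, covers $I_j\cup B_j$. Thus $|B_j|\le\ell a_j$, and (11) gives $\ell\le2(\Delta+1)$. So $|B_j|\le2(\Delta+1)a_j$.

Scan the indices in order of increasing $a_j$. Select $j$ if $B_j$ contains a server $n_j$ outside all previously selected $B_i$. In that case, give weight $1/a_j$ to all the new servers of $B_j$. Every support in every $P_j$ then has weight at least one. If $q'$ indices are selected, double counting gives
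$$qM/2\le M\cdot2(\Delta+1)q'.$$

Each $n_j$ lies in at most one $I_i$, and a graph with out-degrees at most one is $3$-colourable. So we can keep at least $q'/3$ selected indices such that $n_j\notin I_i$ for all kept $i,j$.

Build a chain from the kept indices in scanning order. For index $j$, first append a support from $P_j$ that omits $n_j$, unless it is already covered. Then append one that contains $n_j$. The second support covers the new server $n_j$, and at most $a_j<M/2$ new servers in all. So each index increases the left side of (11) by more than $1/2$. Therefore $q'\le6\Delta$. ∎

Now build a chain greedily, always choosing a support that adds the fewest new servers. Let $R_j$ be the set of servers added at step $j$. Let $P_j$ be the set of datasets whose supports first become covered at that step. By minimality, each of these supports contains $R_j$. Hence $|R_j|,|P_j|\le M$.

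Both families partition sets of size $N$. So there are at least $N/M$ steps, and
$$\textstyle\sum_j(M-|R_j|)=\sum_j(M-|P_j|)\le\Delta M.$$
Thus all but $4\Delta$ steps have $|R_j|,|P_j|>M/2$.

Lemma 8 bounds the number of such steps in which the supports in $P_j$ are not all equal. In each of the other steps, they all equal one set $S_j$, and these sets are disjoint. The servers of $S_j$ all hold $P_j$. They do not all hold the same datasets, since there is no $M\times M$ block of ones. So Lemma 8 applies to the sets $S_j$ in the transposed matrix.

It follows that $N/M\le4\Delta+48\Delta(\Delta+1)$, and hence
$$N/M\le\tau\le\Lambda:=\lceil50(\Delta+1)^2\rceil.$$

### B. The distances between supports have small rank

Define the metric $\rho(S,S')=|S\setminus S'|/M$. The *scale* of two distinct supports is the integer $y\ge2$ with $1/y<\rho\le1/(y-1)$. Let $X(\mathcal F)$ be the set of scales within a family $\mathcal F$ of supports. Let $X$ be the set of all scales that are at least $\Lambda$.

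We first need a packing bound, an elementary analogue of Haussler's [10]. A family of $m$ supports with chain length at most $\ell$ and pairwise distances greater than $1/x$ has
$$m\le(x+1)^\ell.\tag{12}$$
To see this, fix a member $S$. Some server of $S$ is omitted by at least $(m-1)/x$ of the other members. These have chain length at most $\ell-1$, since $S$ can be appended to any of their chains. Induction on $\ell$ gives (12).

Call $Y=\{y_1<y_2<\cdots\}$ *lacunary* if $y_1\ge\Lambda$ and $y_{i+1}\ge f(y_i)$ for all $i$. Suppose that $Y\subseteq X(\mathcal F)$ is lacunary and has at least two elements.

Put $x=2\Lambda y_1$. Take a maximal subfamily of $\mathcal F$ with pairwise distances greater than $1/x$. Around each of its members, take the ball of radius $2/x$ in $\mathcal F$. These balls have three properties.

1. There are at most $(x+1)^\Lambda\le y_2/2$ of them.
2. Every pair with scale at least $y_2$ lies in one ball.
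3. The supports in one ball cover at most $(1+1/y_1)M$ servers. Indeed, a maximal chain in the ball that starts at its centre has at most $\Lambda$ terms, and each later term adds at most $2M/x$ servers.

We claim that $Y\setminus\{y_1\}\in\mathcal S_\ell$ if $\mathcal F$ has chain length at most $\ell$. For $\ell\le1$ there are no scales. For larger $\ell$, the pair with scale $y_1$ shows that $\mathcal F$ covers more than $(1+1/y_1)M$ servers. By property 3, every chain in a ball can be extended in $\mathcal F$. So each ball has chain length at most $\ell-1$.

By induction, the elements of $Y\setminus\{y_1\}$ that are scales of a given ball form the union of a singleton and a member of $\mathcal S_{\ell-1}$. Properties 1 and 2, together with (S3), prove the claim.

Now form the same balls in the family of all supports. By property 3 and (11), each has chain length at most $\Delta+2$. Applying the claim to each ball and using (S3) twice gives $\operatorname{rk}Y\le\Delta+4$ for every lacunary $Y\subseteq X$.

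Choose $Y$ greedily, so that the intervals $[y_i,f(y_i))\in\mathcal S_4$ cover $X$. By (S2),
$$\operatorname{rk}X\le\Delta+8.\tag{13}$$

### C. Every greedy denominator is near a scale

Here we view $N/M$ as a fractional covering number. The possible values of such numbers for hypergraphs of bounded edge size were studied in [9].

Let $y\in E(N/M)$, $z\ge\Lambda$ and $f(z)\le y$. Suppose that $X$ misses $(z,f(y)]$. Then every distance is either greater than $1/z$ or at most $1/f(y)$. So the relation $\rho\le1/f(y)$ is an equivalence relation. By (12), it has $m\le(z+1)^z$ classes. As in property 3, the union $U_i$ of the $i$-th class has at most $(1+\Lambda/f(y))M$ servers.

Let $p$ be the minimum of $\sum_iw_i$ over all $w_i\ge0$ such that $\sum_{i:\,n\in U_i}w_i\ge1$ for every server $n$. Taking $w_i$ to be the number of datasets in class $i$ divided by $M$ shows that $p\le N/M$. Summing the constraints shows that $p\ge N/\max_i|U_i|$. Therefore
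$$0\le N/M-p\le\Lambda^2/f(y)<1/y.$$
The linear program has $m$ variables and coefficients in $\{0,1\}$. By Cramer's rule, $p$ has denominator at most $m!$. Lemma 1(a) gives $y<f(z)$, a contradiction.

So Lemma 1(b) applies, and (13) gives $\operatorname{rk}(E(N/M)\cap[\Lambda,\infty))\le\Delta+15$. The remaining elements lie in $[2:\Lambda]$, which has rank at most $1+\log\Lambda\le\Delta+15$. By (S3), $\sigma\le\Delta+16$. The bound on $\eta$ follows from (1). ∎

## Appendix C: Proof of Lemma 7

Partition the $n$ servers into *atoms*, with $x_i$ atoms of type $i$, each of size $a_i$. Put $\nu_i=\sum_{j>i}n_{ij}$. Place the joint solution $(\mathcal C_{ij})$ on disjoint sets $R_{ij}$, where $R_{ij}$ consists of $n_{ij}$ atoms of type $i$. Let $R$ be their union. The number $z_i=x_i-\nu_i$ of atoms of type $i$ outside $R$ satisfies $1.8y_i\le z_i\le3.1y_i$.

Pad $\mathcal C_{ij}$ to degree $d$ with a set $Y_{ij}$ outside $R$. This set consists of $y_j-d_{ij}$ atoms of type $j$ and $y_r$ atoms of each other type $r$. The six padding sets may overlap. There are enough atoms of type 1 to arrange two further properties:

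- each $Y_{ij}$ has three *private* atoms of type 1, which lie in no other padding set;
- five *free* atoms of type 1 lie outside $R$ and outside all padding sets.

To reach deficit $d$, each server of an atom $B$ must lack a further $\sum_r\psi_r(B)a_r$ datasets, where
$$\psi_r(B)=y_r-\sum_{i<r}d_{ir}\mathbf 1[B\subseteq R_{ir}]-\sum_{j>r}n_{rj}\mathbf 1[B\subseteq Y_{rj}].$$
By (9), $0\le\psi_r(B)\le y_r$. By the determinant identities, the sum of $\psi_r(B)$ over the atoms of type $i$ is
$$x_iy_r-\mathbf 1[i<r]\,n_{ir}d_{ir}+\mathbf 1[i>r]\,n_{ri}d_{ri}-\nu_ry_i=z_ry_i.$$

We supply these deficits by McNaughton's wrap-around rule [8]. For each $r$, create $z_r$ empty *hands*. For each type $i$, list its atoms with $B$ repeated $\psi_r(B)$ times in a row, and deal the list cyclically to these hands. Keep the five free atoms consecutive, and likewise each private triple.

Since $\psi_r(B)\le z_r$, every hand receives $y_i$ distinct atoms of each type $i$. So it consists of $d$ servers. Since $5y_r\ge z_r$, every hand contains a free atom. Since $3y_r\le2z_r$, no hand contains a whole private triple.

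For each of the $z_r$ hands, add $a_r$ datasets lacked exactly by its servers. All deficits now equal $d$, and the number of datasets is $\sum_r(\nu_r+z_r)a_r=n$.

After merging equal hands, we have at most $\chi-6$ configurations with one-dimensional spaces. Each hand omits an atom of every other hand, and atoms have at least $\chi$ servers. So their join $\mathcal P$ exists. For every nonzero vector $x$ of $\mathcal P$, the set $\mathcal N(x)$ lies within a hand.

It remains to join $\mathcal P$ with the six padded configurations. Here $\lambda\le\gamma+\chi\le a_1$, and we check (4).

- If $x$ belongs to the padded $\mathcal C_{ij}$, then $Y_{ij}\subseteq\mathcal N(x)$ and $|\mathcal N(x)|\le d$, while $\mathcal N(y)$ misses a private atom of $Y_{ij}$.
- If $x$ belongs to $\mathcal P$, then $\mathcal N(x)$ lies within a hand, while $\mathcal N(y)$ misses a free atom of that hand.

In both cases the intersection has at most $d-a_1$ elements. The join therefore exists, and Lemma 3 gives the stated cost and chain length. ∎
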